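\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\jD}{\langle D\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Eigenvalue sums without Schatten norms]{Eigenvalue sums for Dirac and fractional Schr\"odinger operators without Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, including all endpoint cases, of Cuenin's theorem on the accumulation rate of eigenvalues of fractional Schr\"odinger and Dirac operators with complex potentials. The resolvent bounds in Schatten spaces on which the original proof rests are replaced by a compactness argument. It identifies the eigenvalues with the zeros of a bounded determinant of finite size.
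\end{abstract}

\maketitle

\section{Introduction}

The rate at which eigenvalues of a non-selfadjoint perturbation can approach the essential spectrum has been studied by a number of authors, see for instance \cite{BGK,DHK,FS,Cu,Fr3,GK}. For $-\Delta+V$ with complex $V\in L^q(\R^d)$ and $d/2<q\leq(d+1)/2$, Frank and Sabin \cite{FS} showed that eigenvalues converging to a point of $(0,\infty)$ have summable imaginary parts. Cuenin \cite[Thm.~2.3]{Cu} proved the corresponding result for fractional Laplacians, fractional Bessel operators and Dirac operators, allowing also potentials with critical local singularities. The purpose of this note is to give a simpler proof of his theorem.

The proofs in \cite{FS,Cu} bound the Birman--Schwinger operator $A(z)$ in a Schatten norm, uniformly up to the spectrum. They then form a regularized determinant and count its zeros with a theorem of Borichev, Golinskii and Kupin \cite{BGK}. The later refinements of this method in \cite{Fr3,GK} also start from a Schatten bound. That bound is the hard step. In \cite{Cu} it requires kernel estimates for complex powers of the resolvent, several complex interpolations in trace ideals, and a Phragm\'en--Lindel\"of argument.

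We show that this step can be omitted. A bound in operator norm, together with Rellich's theorem, produces a single projection $P$ of finite rank such that
\begin{equation}\label{eq:idea}
\|(I-P)A(z)\|\leq\tfrac12
\end{equation}
for all $z$ under consideration, however close to the spectrum. The eigenvalues are then the zeros of the determinant of a bounded matrix function on $\Ran P$, and the theorem is the classical Blaschke condition. The operator norm bound is needed for one pair of exponents only, and only for bounded frequencies. It reduces to the inequality of Kenig, Ruiz and Sogge \cite{KRS} for the Laplacian, of which we include a short proof. Thus the argument relies on textbook results alone.

The individual devices are known. Splitting a compact operator into a finite-rank part and a small part is the usual proof of the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, and in scattering theory it is applied up to the real axis \cite[Sect.~1.8]{Ya}. The closest use that we know of is by Demuth, Hanauska, Hansmann and Katriel \cite{DHHK}, who count eigenvalues in this way in regions at a positive distance from the unperturbed spectrum. Compactness of the potential in the spaces of the $L^p$ limiting absorption principle is used in \cite{GS,IS}. Huang, Yao and Zheng \cite{HYZ} compare fractional resolvents with that of the Laplacian through an exact formula, where we use Taylor's theorem. What we add is the observation that \eqref{eq:idea} holds uniformly and suffices for the eigenvalue sum.

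Section~\ref{sec:main} contains the assumptions and the theorem. The free resolvent is estimated in Section~\ref{sec:res}, and \eqref{eq:idea} is derived in Section~\ref{sec:rank}. Section~\ref{sec:proof} completes the proof.

Notation: Functions on $\R^d$ take values in $\C^n$, with $n=1$ except for the Dirac operators, and $|\cdot|$ also denotes the operator norm of a matrix. We put $D=-\I\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $H^t$ is the $L^2$-Sobolev space of order $t$. The resolvent set is $\rho(\cdot)$, and $R_0(z)=(H_0-z)^{-1}$. By $\sigma_{\rm d}(\cdot)$ we mean the isolated points of the spectrum whose Riesz projection has finite rank; this rank is the algebraic multiplicity. Throughout,
\[
p=\frac{2(d+1)}{d+3},\qquad p'=\frac{2(d+1)}{d-1},\qquad \frac1p-\frac1{p'}=\frac2{d+1}.
\]
Constants may depend on $H_0$ and on the exponent $q$ below without mention.

\section{Main results}\label{sec:main}

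The hypotheses are those of \cite{Cu}.

\begin{assumption}\label{ass:H}
Let $d\geq2$ and $0<s<d$. The operator $H_0=T(D)$ and its set of critical values $\Lambda_c$ are given by one of the following.
\begin{itemize}
\item $H_0=(-\Delta)^{s/2}$, with $\Lambda_c=\{0\}$ if $s>1$ and $\Lambda_c=\emptyset$ if $s\leq1$.
\item $H_0=(1-\Delta)^{s/2}-1$, with $\Lambda_c=\{0\}$.
\item $H_0=\mathcal D_m=\sum_{j=1}^d\alpha_jD_j+m\beta$, where $m\in\{0,1\}$, with $\Lambda_c=\emptyset$ if $m=0$ and $\Lambda_c=\{-1,1\}$ if $m=1$. Here $s=1$, and $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian matrices with square $I$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:V}
The potential $V$ takes values in the complex $n\times n$ matrices, and one of the following holds.
\begin{itemize}
\item[a)] $s\geq 2d/(d+1)$ and $\|V\|:=\|V\|_{L^q}<\infty$ for some $q\in[d/s,(d+1)/2]$.
\item[b)] $s<2d/(d+1)$ and $\|V\|:=\max\{\|V\|_{L^{d/s}},\|V\|_{L^{(d+1)/2}}\}<\infty$.
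\end{itemize}
\end{assumption}

By Sobolev's inequality, $H_0+V$ maps $H^{s/2}$ boundedly into $H^{-s/2}$. As usual, the sum is understood in the form sense: $H$ is the restriction of this map to $\{u\in H^{s/2}:(H_0+V)u\in L^2\}$, regarded as an operator in $L^2$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:H} and \ref{ass:V}, let $K\subset\C\setminus\Lambda_c$ be compact.
\begin{itemize}
\item[i)] With eigenvalues repeated according to algebraic multiplicity,
\begin{equation}\label{eq:main}
\sum_{z\in\sigma_{\rm d}(H)\cap K}\dist(z,\sigma(H_0))\leq C(K,V)<\infty.
\end{equation}
\item[ii)] There is $c(K)>0$ such that, if $\|V\|\leq c(K)$, then $H$ has no eigenvalues in $K$ and no spectrum in $K\setminus\sigma(H_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
The conclusion of ii) is printed in \cite{Cu} as $\sigma(H)\cap K=\emptyset$. As $V=0$ shows, this must be read as a statement about eigenvalues or about the spectrum off $\sigma(H_0)$. Part ii) covers both readings, including embedded eigenvalues.
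\end{remark}

\begin{remark}
As in \cite[Thm.~2.3]{Cu}, the constant in \eqref{eq:main} depends on $V$ itself. The supplementary results of \cite[Sect.~6]{Cu}, which include global weighted sums and, for $q>d/s$, constants depending only on $\|V\|_{L^q}$, are not reproved here.
\end{remark}

\section{Uniform $L^p\to L^{p'}$ resolvent estimates}\label{sec:res}

\begin{theorem}\label{thm:res}
Let $K\subset\C\setminus\Lambda_c$ be compact and $\chi\in C_c^\infty(\R^d)$. Then
\[
\|\chi(D)R_0(z)\|_{L^p\to L^{p'}}\leq C(K,\chi),\qquad z\in K\cap\rho(H_0).
\]
\end{theorem}

We use two elementary facts about a Fourier multiplier $a(D)$:
\begin{align}
\|a(D)\|_{L^p\to L^{p'}}&\leq C\|a\|_{L^{(d+1)/2}},\label{eq:HY}\\
\|a(D/\theta)\|_{L^p\to L^{p'}}&=\theta^{2d/(d+1)}\|a(D)\|_{L^p\to L^{p'}},\qquad\theta>0.\label{eq:scale}
\end{align}
The first follows from the Hausdorff--Young and H\"older inequalities, and the second by dilation.

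The next lemma is due to \cite{KRS}; see \cite{Fr1} for $d=2$. Its proof combines the standard slicing argument for Stein--Tomas estimates, used also in \cite{Cu}, with Agmon's idea \cite{Ag} of estimating $D_j(-\Delta-\zeta)^{-1}$ along the $j$th coordinate.

\begin{lemma}\label{lem:KRS}
For $\zeta\in\C\setminus[0,\infty)$ we have $\|(-\Delta-\zeta)^{-1}\|_{L^p\to L^{p'}}\leq C|\zeta|^{-1/(d+1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} we may take $|\zeta|=1$. Let $\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal $1$ for $1/2\leq|\xi|\leq2$. The symbol $(1-\psi(\xi))(|\xi|^2-\zeta)^{-1}$ is $O(\langle\xi\rangle^{-2})$, so \eqref{eq:HY} applies to it. Next, $\psi=\sum_j\xi_j\psi_j$ with $\psi_j=\xi_j|\xi|^{-2}\psi\in C_c^\infty$. It therefore suffices to bound $\psi_1(D)D_1(-\Delta-\zeta)^{-1}$. This is convolution with $k=\varphi*D_1G$, where $\varphi$ is a fixed Schwartz function and $G$ is the Green function,
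\[
G(x)=(2\pi)^{-d/2}(\kappa/|x|)^{d/2-1}\mathrm K_{d/2-1}(\kappa|x|),\qquad\kappa^2=-\zeta,\quad\re\kappa>0.
\]
The modified Bessel functions satisfy $(w^{-\nu}\mathrm K_\nu(w))'=-w^{-\nu}\mathrm K_{\nu+1}(w)$, and $|\mathrm K_{d/2}(w)|\leq C(|w|^{-d/2}+|w|^{-1/2})$ for $\re w>0$; see \cite[9.6.28, 9.6.9, 9.7.2]{AS}. Hence $|\nabla G(x)|\leq C(|x|^{1-d}+|x|^{(1-d)/2})$, and convolution with $\varphi$ gives
\begin{equation}\label{eq:k1}
|k(x)|\leq C\langle x\rangle^{-(d-1)/2}.
\end{equation}

Write $x=(x_1,x')$. The Fourier transform of $G$ in $x'$ is $\e^{-\mu|x_1|}/(2\mu)$, where $\mu^2=|\xi'|^2-\zeta$ and $\re\mu>0$. That of $D_1G$ is thus $\frac{\I}{2}\sgn(x_1)\e^{-\mu|x_1|}$, of modulus at most $1/2$. Consequently
\begin{equation}\label{eq:k2}
\Big|\int_{\R^{d-1}}\e^{-\I x'\cdot\xi'}k(x_1,x')\,dx'\Big|\leq\tfrac12\|\varphi\|_{L^1}.
\end{equation}

Consider convolution with $k(x_1,\cdot)$ on $\R^{d-1}$. By \eqref{eq:k1} its $L^1\to L^\infty$ norm is at most $C|x_1|^{-(d-1)/2}$, and by \eqref{eq:k2} its $L^2\to L^2$ norm is at most $C$. By the Riesz--Thorin theorem its $L^p\to L^{p'}$ norm is at most $C|x_1|^{-(d-1)/(d+1)}$. So
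\[
\|(k*u)(x_1,\cdot)\|_{L^{p'}(\R^{d-1})}\leq C\int_\R|x_1-y_1|^{-\frac{d-1}{d+1}}\|u(y_1,\cdot)\|_{L^p(\R^{d-1})}\,dy_1.
\]
Since $1-\frac{d-1}{d+1}=\frac1p-\frac1{p'}$, the Hardy--Littlewood--Sobolev inequality on $\R$ yields $\|k*u\|_{L^{p'}}\leq C\|u\|_{L^p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
1. Let $H_0=\mathcal D_m$, and suppose $0\notin K$ if $m=0$. Then $\zeta=z^2-m$ stays away from $0$, and
\[
\chi(D)R_0(z)=\chi(D)(\mathcal D_m+z)\,(-\Delta-\zeta)^{-1}.
\]
The operator $\chi(D)(\mathcal D_m+z)$ is convolution with a kernel bounded in $L^1$ for $z\in K$, so Lemma~\ref{lem:KRS} gives the claim.

2. Let $H_0$ be one of the scalar operators, and suppose $\delta:=\frac12\dist(0,K)>0$. Write $T(\xi)=f(|\xi|^2)$. Then $f$ is an increasing bijection of $[0,\infty)$, smooth with $f'>0$ on $(0,\infty)$. If $\dist(z,[0,\infty))\geq\delta$, we apply \eqref{eq:HY}. Otherwise $\re z\geq\delta$, so $z=f(\tau)+\I\epsilon$ with $\epsilon\neq0$ and $\tau$ in a fixed compact set $J\subset(0,\infty)$.

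Put $\zeta=\tau+\I\epsilon/f'(\tau)$. For $t$ in a bounded subset of $[0,\infty)$, $t\neq\tau$, we have
\[
\left|\frac1{f(t)-z}-\frac1{f'(\tau)(t-\zeta)}\right|
\leq\frac{|f(t)-f(\tau)-f'(\tau)(t-\tau)|}{|f(t)-f(\tau)|\,f'(\tau)\,|t-\tau|}\leq C.
\]
The last inequality follows from Taylor's theorem if $t\geq\frac12\min J$; for smaller $t$ the denominator is bounded below. Thus $\chi(D)R_0(z)$ differs from $f'(\tau)^{-1}\chi(D)(-\Delta-\zeta)^{-1}$ by a multiplier with uniformly bounded symbol and fixed compact support. As $|\zeta|\geq\min J$, Lemma~\ref{lem:KRS} and \eqref{eq:HY} give the claim.

3. In the remaining cases $0\in K$, and $H_0$ is $\mathcal D_0$ or $(-\Delta)^{s/2}$ with $s\leq1$. The symbol $T$ is then homogeneous of degree $s$, and $s<2d/(d+1)$. Let $\theta=|z|^{1/s}$, and let $\eta\in C_c^\infty(\R^d)$ equal $1$ for $|\xi|\leq2$. Steps 1 and 2, applied on the unit circle, and \eqref{eq:scale} give
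\[
\|\eta(D/\theta)R_0(z)\|_{L^p\to L^{p'}}\leq C\theta^{\frac{2d}{d+1}-s}\leq C(K).
\]
Such a bound persists after composition with $\chi(D)$. The remaining symbol $\chi(\xi)(1-\eta(\xi/\theta))(T(\xi)-z)^{-1}$ is bounded by $C|\chi(\xi)||\xi|^{-s}$. This function lies in $L^{(d+1)/2}$, so \eqref{eq:HY} completes the proof.
\end{proof}

\section{Uniform approximation by operators of finite rank}\label{sec:rank}

Write $V=W_2W_1$, where $W_1=|V|^{1/2}$ and $W_2=V|V|^{-1/2}$, with $W_2=0$ on the zero set of $V$. The Birman--Schwinger operator on $L^2$ is
\[
A(z)=W_1R_0(z)W_2,\qquad z\in\rho(H_0).
\]

\begin{theorem}\label{thm:rank}
Let $K\subset\C\setminus\Lambda_c$ be compact. There is an orthogonal projection $P$ of finite rank, depending on $K$ and $V$, such that for all $z\in K\cap\rho(H_0)$,
\[
\|A(z)\|\leq C(K)\|V\|\qquad\text{and}\qquad\|(I-P)A(z)\|\leq\tfrac12.
\]
\end{theorem}

\begin{lemma}\label{lem:compact}
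Let $\chi\in C_c^\infty(\R^d)$, and let $W$ be a measurable matrix function with $|W|^2\leq|V|$. Then the operators
\[
W\jD^{-s/2}:L^2\to L^2\qquad\text{and}\qquad W\chi(D):L^{p'}\to L^2
\]
are compact, with norms at most $C(\chi)\|V\|^{1/2}$.
\end{lemma}

\begin{proof}
Put $(q_1,q_2)=(q,q)$ in case a) and $(q_1,q_2)=(d/s,(d+1)/2)$ in case b). Define $r_j$ by $1/r_j+1/(2q_j)=1/2$. Since $q_1\geq d/s$, we have $2\leq r_1\leq2d/(d-s)$, and $\jD^{-s/2}:L^2\to L^{r_1}$ is bounded by Sobolev's inequality. Since $1<q_2\leq(d+1)/2$, we have $p'\leq r_2<\infty$, and $\chi(D):L^{p'}\to L^{r_2}$ is bounded by Young's inequality. By H\"older's inequality the two norms are at most $C\|W\|_{L^{2q_1}}$ and $C\|W\|_{L^{2q_2}}$.

Truncating $W$, we may therefore assume for the proof of compactness that $W$ is bounded with compact support. Both multipliers map the respective unit balls to bounded subsets of $H^{s/2}_{\rm loc}$, so Rellich's theorem applies.
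\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Choose a real $\chi\in C_c^\infty(\R^d)$ equal to $1$ on a ball so large that $\langle\xi\rangle^s(1-\chi(\xi)^3)(T(\xi)-z)^{-1}$ is bounded uniformly in $\xi$ and $z\in K$. Then
\[
A(z)=B_1M_1(z)+B_2M_2(z),
\]
where
\begin{align*}
B_1&=W_1\jD^{-s/2},& M_1(z)&=\big[\jD^s(1-\chi(D)^3)R_0(z)\big]\big[\jD^{-s/2}W_2\big],\\
B_2&=W_1\chi(D),& M_2(z)&=\big[\chi(D)R_0(z)\big]\big[\chi(D)W_2\big].
\end{align*}
The last factors of $M_1$ and $M_2$ are the adjoints of the operators in Lemma~\ref{lem:compact} for $W=W_2^*$. They map $L^2$ to $L^2$ and to $L^p$, respectively. By the choice of $\chi$ and Theorem~\ref{thm:res}, the operators $M_1(z):L^2\to L^2$ and $M_2(z):L^2\to L^{p'}$ therefore have norms at most $C(K)\|V\|^{1/2}$. Lemma~\ref{lem:compact} now gives the first inequality.

The operators $B_j$ are compact and do not depend on $z$. If $P_N$ are orthogonal projections of finite rank tending strongly to $I$, then $\|(I-P_N)B_j\|\to0$. Hence $P=P_N$ satisfies the second inequality for large $N$.
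\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Fix a compact neighborhood $K'\subset\C\setminus\Lambda_c$ of $K$. By Lemma~\ref{lem:compact}, the maps $W_1:H^{s/2}\to L^2$ and $W_2:L^2\to H^{-s/2}$ are compact.

\smallskip
1. \emph{The Birman--Schwinger principle.} Let $z\in\rho(H_0)$, and let $Q$ be bounded on $L^2$. Recall that $I+XY$ is invertible if and only if $I+YX$ is. Hence
\begin{equation}\label{eq:BS}
H_0+W_2QW_1-z=\big(I+W_2QW_1R_0(z)\big)(H_0-z):H^{s/2}\to H^{-s/2}
\end{equation}
is invertible if and only if $I+QA(z)$ is. In particular, $z\in\rho(H)$ if $I+A(z)$ is invertible. Otherwise, since $A(z)$ is compact, $A(z)g=-g$ for some $g\neq0$, and $R_0(z)W_2g$ is an eigenvector of $H$ with eigenvalue $z$.

As $y\to\pm\infty$, the operators $\jD^sR_0(\I y)$ stay bounded and tend to $0$ strongly. Since $\jD^{-s/2}W_2$ is compact, $\|A(\I y)\|\to0$. Thus $H$ is closed, and the holomorphic function $I+A(z)$ is invertible somewhere in each component of $\rho(H_0)$. By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, the points where it is not invertible have no accumulation point in $\rho(H_0)$. These are exactly the points of $\sigma(H)\cap\rho(H_0)$.

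\smallskip
2. \emph{Small potentials.} If $\|V\|$ is small, Theorem~\ref{thm:rank} gives $\|A(z)\|\leq1/2$ on $K'\cap\rho(H_0)$. By Step 1, $H$ has no spectrum there. Embedded eigenvalues are excluded by a limiting argument, as in \cite[Prop.~3.1]{FSi}. Suppose $Hu=\lambda u$ with $\lambda\in K\cap\R$. The matrix $T(\xi)-\lambda$ is invertible for almost every $\xi$, so $R_0(\lambda+\I\epsilon)(H_0-\lambda)u\to u$ in $H^{s/2}$ as $\epsilon\downarrow0$, by dominated convergence. Hence
\[
A(\lambda+\I\epsilon)W_1u=-W_1R_0(\lambda+\I\epsilon)(H_0-\lambda)u\longrightarrow-W_1u\quad\text{in }L^2.
\]
This forces $W_1u=0$. Then $(H_0-\lambda)u=0$, and so $u=0$. This proves ii).

\smallskip
3. \emph{A bounded determinant.} Let $V$ be of arbitrary size. Take $P$ from Theorem~\ref{thm:rank} for the set $K'$, and put $Q=I-P$ and $\Omega=\operatorname{int}(K')\cap\rho(H_0)$. On $\Omega$ we have $\|(I+QA)^{-1}\|\leq2$, and we define
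\[
F(z)=\big(I+PA(z)(I+QA(z))^{-1}\big)\big|_{\Ran P},\qquad h(z)=\det F(z).
\]
This is an ordinary determinant of size $N=\dim\Ran P$. It is holomorphic, and
\begin{equation}\label{eq:hbound}
|h(z)|\leq\big(1+2C(K')\|V\|\big)^N,\qquad z\in\Omega.
\end{equation}
The factorization $I+A=\big(I+PA(I+QA)^{-1}\big)(I+QA)$ and Step 1 show that the zeros of $h$ are the points of $\sigma(H)\cap\Omega$. In particular, they are isolated.

The multiplicities agree as well. This is the Weinstein--Aronszajn formula \cite[Sect.~IV.6]{Ka}, and we recall its proof. By \eqref{eq:BS}, the inverse $R_1(z)=(H_0+W_2QW_1-z)^{-1}$ exists and is holomorphic on $\Omega$, and $R_1W_2=R_0W_2(I+QA)^{-1}$. Put $X=W_2|_{\Ran P}$ and $Y=PW_1$. Then $V=W_2QW_1+XY$ and $F=I+YR_1X$. Where $h\neq0$, it follows that
\[
(H-z)^{-1}=R_1-R_1XF^{-1}YR_1\quad\text{on }L^2.
\]
Since $F'=YR_1^2X$, cyclicity of the trace for operators of finite rank gives
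\[
\frac{h'}h=\Tr\big(F^{-1}YR_1^2X\big)=\Tr\big(R_1XF^{-1}YR_1\big)=\Tr\big(R_1-(H-z)^{-1}\big).
\]
Integrate around a small circle centered at a zero of $h$, inside which $R_1$ is holomorphic. This shows that the order of the zero is the trace, and hence the rank, of the Riesz projection of $H$.

\smallskip
4. \emph{The Blaschke condition.} The zeros $w_j$ of a nonzero bounded holomorphic function on the upper half-plane, repeated according to order, satisfy $\sum_j\im w_j/(1+|w_j|^2)<\infty$ \cite[Sect.~II.2]{Ga}. The function $w=(1+z)^2/(1-z)^2$ maps the half-disk $\{|z|<1,\ \im z>0\}$ conformally onto that half-plane. At points of the half-disk with $|z|<1/2$,
\[
|w|\leq9,\qquad\im w=\frac{4(1-|z|^2)\im z}{|1-z|^4}\geq\frac{\im z}2.
\]
By translation, rotation and dilation, \eqref{eq:hbound} therefore has the following consequence. If an open half-disk of radius $2r$ lies in $\Omega$, then the zeros of $h$ in the concentric half-disk of radius $r$ have summable distances to its diameter.

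Since $K$ is compact, it remains to show that each $\lambda\in K$ has a neighborhood whose contribution to \eqref{eq:main} is finite.
\begin{itemize}
\item If $\lambda\in\rho(H_0)$, then $h$ has only finitely many zeros near $\lambda$.
\item If $\lambda$ is an interior point of $\sigma(H_0)$ relative to $\R$, then $\dist(z,\sigma(H_0))=|\im z|$ near $\lambda$. We use small upper and lower half-disks centered at $\lambda$.
\item The only endpoint of $\sigma(H_0)$ that can lie outside $\Lambda_c$ is $\lambda=0$, for $H_0=(-\Delta)^{s/2}$ with $s\leq1$. Here $\dist(z,\sigma(H_0))\leq|\im z|+\max\{-\re z,0\}$, and we use the upper, lower and left half-disks.
\end{itemize}
This proves i).
\end{proof}

\end{document}
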